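# Quantum Gaussian Process Regression without Overfitting at Near-Optimal Measurement Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Active learning with Gaussian process regression (GPR) builds a surrogate for an expensive function from a few selected evaluations. For quantum fidelity kernels, Joshi, Mendes and Govia found numerically that the surrogate can collapse unless its regularization is carefully tuned. We give a protocol that provably avoids this collapse for every pure-state feature map, qubit count and square-integrable target, even when the kernel is available only through measurement shots. At any regularization level $\epsilon$, its error is within a constant factor of the best regularized approximation error plus the label noise. It selects $O(d_\epsilon\Lambda)$ training points and uses $O((d_\epsilon\Lambda+\Lambda^3)/\epsilon^2)$ shots, acquisition included. Here $\Lambda=\Theta(\log(2/\epsilon))$, and $d_\epsilon$ is the effective dimension of the kernel, which need not be known. We also prove that any learner returning a kernel expansion needs $\Omega(d_\epsilon/\epsilon^2)$ shots in the worst case to reach error $\epsilon$. The measurement cost of training is therefore determined up to one logarithmic factor whenever $d_\epsilon\ge\Lambda^2$.

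## I. Introduction

When every evaluation of a function requires a long simulation or an experiment, one works with a cheap surrogate fitted to as few evaluations as possible. Gaussian process regression (GPR) suits this task because its predictive variance indicates where an evaluation would be informative [1]. The accuracy of the surrogate depends on the kernel and on how strongly the fit is regularized.

A quantum computer supplies kernels through the overlaps of data-dependent states [2], and Rapp and Roth [3] used them for quantum GPR (QGPR). Joshi, Mendes and Govia [4] simulated active learning with QGPR on two and four qubits. They identified regimes of overfitting, limited expressivity, underfitting and balanced performance, and concluded that regularization must be chosen with care. Their study treats one target function and gives no error guarantee.

A guarantee for a quantum device must account for the finite number of shots behind each kernel entry. For classifiers trained on $n$ points, representative sufficient budgets range from about $n^4$ to $n^{4.67}$ shots [5], [6], [7]. For QGPR, perturbation bounds relate posterior errors to Gram matrix errors [8], [9], [10]. Xu et al. [8] also allocate shots by first-order sensitivity, noting that this gives no test-error guarantee at their budgets. Do and Nguyen [11] analyze a finite-shot Cholesky factorization under the assumption that its pivots stay bounded away from zero. Lo Monaco et al. [12] describe error peaks caused by shot noise, and Gil-Fuster et al. [13] determine the optimal cost of evaluating an already trained model. The classical query lower bounds of [14], [15] concern exact kernel entries. To our knowledge, the number of shots needed to train a regressor to a given test error has not been characterized.

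We characterize it up to logarithmic factors, with no assumption on rank or conditioning. The error bound of our protocol contains no term that grows as the regularization is lowered. The balance sought in [4] thus becomes a choice of budget.

Several ingredients are classical. These include sampling by ridge leverage scores [16], overestimating the scores on subsets and reducing repeatedly [17], [18], [19], splitting a score into a subspace part and a residual [20], and halving a sample in pairs [21]. Near-optimal label counts are known for regression with exact features [22], and [8] remarks that leverage sampling could be combined with shot allocation. Our contributions are a score test that tolerates shot noise as large as the regularizer, a schedule whose costs sum geometrically, and the shot lower bound. All results are analytical.

## II. Problem Formulation

Let $\nu$ be a distribution on a domain $\chi$ from which inputs can be drawn freely, and let $f\in L^2(\nu)$. An evaluation at $x$ returns $f(x)$ plus independent zero-mean noise of variance at most $\sigma_y^2$. A deterministic black box, as in [4], has $\sigma_y=0$.

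The learner returns a kernel expansion $\hat f=\sum_jc_jk(x_j,\cdot)$, which is the form of a GPR mean. Its error is

$$\mathrm{MSE}(\hat f)=\|\hat f-f\|_\nu^2=\mathbb E_{x\sim\nu}(\hat f(x)-f(x))^2 .$$

The kernel is fixed and accessible only through *shots*. A shot on a pair $(x,x')$ returns an independent bit with mean $k(x,x')$. Both shots and evaluations may be chosen adaptively.

## III. Gaussian Process Regression

A *design* is a list of points $x_1,\dots,x_m$, possibly repeated, with positive weights $w_j$ summing to one. For labels $y_j$ and a kernel with $k(x,x)=1$, put

$$G_{ij}=\sqrt{w_iw_j}\,k(x_i,x_j),\qquad (k_x)_j=\sqrt{w_j}\,k(x_j,x),\qquad \tilde y_j=\sqrt{w_j}\,y_j .$$

### A. Hyperparameters

We use signal variance $\tau^2$ and give point $j$ the noise variance $\lambda_j^2=\tau^2\epsilon/w_j$, where $0<\epsilon\le1$. The posterior mean and variance are

$$\mu(x)=k_x^\top(G+\epsilon)^{-1}\tilde y,\qquad \sigma^2(x)=\tau^2\big[1-k_x^\top(G+\epsilon)^{-1}k_x\big].\tag{1}$$

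Equal weights give the model of [4] with $\lambda^2/\tau^2=m\epsilon$. Since $\tau^2$ only rescales the variance, we set it to one in our protocol.

### B. Quantum Kernels

Let $k(x,x')=|\langle\phi(x)|\phi(x')\rangle|^2$. A shot runs one encoding circuit followed by the inverse of the other and tests for the all-zero outcome.

Hermitian operators form a real Hilbert space under the Hilbert–Schmidt inner product. In this space $\psi(x)=|\phi(x)\rangle\langle\phi(x)|$ is a unit vector, and $k(x,x')=\langle\psi(x),\psi(x')\rangle$. An observable $g$ with Hilbert–Schmidt norm $\|g\|$ defines the function $g(x)=\langle g,\psi(x)\rangle$. For Gram matrices and for operators on this space, $\|\cdot\|$ is the operator norm.

Let $C=\mathbb E_\nu\,\psi\psi^\top$ and $D(X)=\operatorname{tr}X(X+\epsilon)^{-1}$. The function $D$ is monotone and concave on positive semidefinite operators. The *effective dimension* and the *regularized approximation error* are

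$$d_\epsilon=D(C),\qquad \mathcal A_\epsilon(f)=\min_g\big\{\|f-g\|_\nu^2+\epsilon\|g\|^2\big\}.\tag{2}$$

Since $\operatorname{tr}C=1$, we have $1/2\le d_\epsilon\le1/\epsilon$ for any number of qubits.

Consider a design, or a block of its points with their weights unchanged. Define $(\Psi g)_j=\sqrt{w_j}\,g(x_j)$, so that $G=\Psi\Psi^\top$. With $e_j$ the $j$th coordinate vector, the *leverage* of point $j$ is

$$\begin{aligned}\ell_j=[G(G+\epsilon)^{-1}]_{jj}&=w_j\langle\psi(x_j),(\Psi^\top\Psi+\epsilon)^{-1}\psi(x_j)\rangle\\&=\min_a\big\{\|a\|^2+\epsilon^{-1}(e_j-a)^\top G(e_j-a)\big\}.\end{aligned}\tag{3}$$

These identities follow from the singular value decomposition of $\Psi$. The leverage equals $\sigma^2(x_j)/\lambda_j^2$, so selection by leverage is a form of variance-based acquisition.

### C. Finite Shots

To *measure at rate $s$*, we spend $S_{ij}=\lceil s\,w_iw_j\rceil$ fresh shots on each pair $i<j$. The observed frequencies, together with the known diagonal, give a symmetric estimate $\hat G=G+E$.

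**Lemma 1.** For $m$ points, $\eta>0$ and any fixed $u$ with $\|u\|\le1$,

$$\Pr(|u^\top Eu|>\eta)\le2e^{-s\eta^2},\qquad \Pr(\|E\|>\eta)\le2\cdot9^m e^{-s\eta^2/4}.$$

*Proof.* Each shot on $(i,j)$ contributes to $u^\top Eu$ an independent centered term with range $2|u_iu_j|\sqrt{w_iw_j}/S_{ij}$. The squared ranges sum to at most $(4/s)\sum_{i<j}u_i^2u_j^2\le2/s$. Hoeffding's inequality gives the first bound. The unit sphere has a $1/4$-net of at most $9^m$ points, and $\|E\|$ is at most twice the maximum of $|u^\top Eu|$ over this net. A union bound gives the second. ∎

## IV. Protocol Setup

The protocol starts with many unlabeled candidates and repeatedly merges those of low variance. Its inputs are $\epsilon$ and the number $r\ge1$ of evaluations per selected point. Set

$$n=\Big\lceil\frac{10}{\epsilon}\ln\frac{160}{\epsilon}\Big\rceil,\qquad \Lambda=\ln(40n),\qquad \kappa=\frac1{1680\Lambda},\qquad s_b=\frac{36b+16\Lambda/\kappa^2}{\epsilon^2}.$$

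**Initialization.** Draw $n$ independent points from $\nu$, each with weight $1/n$. Set the target size to $b=\lceil1/\kappa\rceil$.

**Acquisition.** While the design has $m>b$ points, put $q=m/b$ and $\kappa_q=\kappa q^{-1/4}$, and perform the following round.

1. Split the design into $\lceil q^{3/4}\rceil$ blocks whose sizes differ by at most one.
2. Measure each block twice at rate $s_b\sqrt q$, obtaining $\hat G$ and $\hat G'$. Let $P$ project onto the eigenvectors of $\hat G$ with eigenvalues above $2\epsilon$, and let $P^\perp=I-P$. Give point $j$ the score
$$\hat\ell_j=P_{jj}+\epsilon^{-1}(P^\perp\hat G'P^\perp)_{jj}.\tag{4}$$
3. Call a point *redundant* if $\hat\ell_j\le\kappa_q$. If fewer than $m/2$ points are redundant, double $b$ and end the round.
4. Otherwise, among the redundant points of weight at most $8/m$, form as many disjoint pairs of equal weight as possible. In each pair, keep one point chosen by a fair coin and double its weight.

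**Fit.** Evaluate $f$ at each remaining point $r$ times and let $y_j$ be the average. Measure the whole design at rate $s_b$ and return

$$\hat f(x)=k_x^\top\hat\alpha,\qquad \hat\alpha=(\hat G+\epsilon)^{-1}\tilde y.\tag{5}$$

If the inverse does not exist, return zero.

## V. Results and Discussion

Our two main results bound the cost of training from above and below. All implied constants are universal.

**Theorem 1.** For every feature map, $\nu$, $f\in L^2(\nu)$, $\epsilon\in(0,1]$ and $r\ge1$, the following hold together with probability at least $3/4$.

1. The final design has $O(d_\epsilon\Lambda)$ points.
2. The protocol uses $O\big((d_\epsilon\Lambda+\Lambda^3)/\epsilon^2\big)$ shots in total.
3. $\mathrm{MSE}(\hat f)\le322\,\big(\mathcal A_\epsilon(f)+\sigma_y^2/r\big)$.

**Theorem 2.** Let $d$ be an integer with $1\le d\le1/(500\epsilon)$. There are a distribution on $2d+2$ inputs and a family of feature maps on $\lceil\log_2(d+2)\rceil$ qubits with the following property. Suppose a learner reaches $\mathrm{MSE}\le\epsilon$ with probability at least $2/3$, for every map in the family and every target $f=g(\cdot)$ with $\|g\|\le1$. Then:

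1. Its shot budget is $\Omega(d/\epsilon^2)$, even if it is given $f$ exactly.
2. Under Gaussian label noise of variance $\sigma_y^2$, its evaluation budget is $\Omega(d(1+\sigma_y^2/\epsilon))$, even if it is given the kernel exactly.

To compare the theorems, note that $\mathcal A_\epsilon(f)\le\epsilon$ for these targets and that $d_{\epsilon/c}\le c\,d_\epsilon$ for $c\ge1$. Running the protocol at level $\epsilon/644$ with $r=\max\{1,\lceil644\sigma_y^2/\epsilon\rceil\}$ therefore gives error at most $\epsilon$ at the same order of cost. The kernels in Theorem 2 have $d_\epsilon\le2d+2$.

Hence, for $\epsilon\le1/500$ and $4\le d\le1/\epsilon$, the optimal shot budget $B^*$ over all problems with $d_\epsilon\le d$ and $\|g\|\le1$ satisfies

$$\Omega\Big(\frac d{\epsilon^2}\Big)\le B^*\le O\Big(\frac{d\Lambda+\Lambda^3}{\epsilon^2}\Big).\tag{6}$$

The same protocol is within a factor $O(\Lambda)$ of the optimal number of evaluations. We give the proofs alongside the four regimes of [4].

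### A. Overfitting

We first examine conventional QGPR on $n$ points, with $n$ arbitrary in this subsection. Write $K$ for the Gram matrix and $\rho=\lambda^2/\tau^2$. With exact entries, the training residual is $\rho(K+\rho)^{-1}y$, whose norm can only decrease as $\rho$ is lowered. Thus the poor training fit that [4] reports at weak regularization cannot result from lowering $\rho$ with a fixed, exact kernel. Shot noise introduces an instability.

**Proposition 1.** Let $n$ be even, let $K$ have rank at most $R$, and let $\bar v$ be the average of $K_{ij}(1-K_{ij})$ over $i<j$. Let $\hat K$ be estimated with $S$ shots per pair. Then $\lambda_{\min}(\hat K)\ge-\sqrt{12n/S}$ with probability at least $1-2e^{-0.8n}$. If $\bar vn>R+2$, then also

$$\mathbb E\,\lambda_{\min}(\hat K)\le-\sqrt{\frac{\bar vn-R-2}{2S}},\qquad \operatorname{Var}\lambda_{\min}(\hat K)\le\frac2S .$$

*Proof.* The first claim is Lemma 1 with $w_j=1/n$ and $s=Sn^2$.

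By averaging, there is a split into halves $A,B$ with $\sum_{i\in A,j\in B}K_{ij}(1-K_{ij})\ge\bar vn^2/4$. Let $P_A,P_B$ project onto the null spaces of $K_{AA},K_{BB}$. Put $\Delta=\hat K-K$ and $Z=P_A\Delta_{AB}P_B$. Independence gives

$$\mathbb E\|Z\|_F^2=\frac1S\sum_{i\in A,j\in B}K_{ij}(1-K_{ij})(P_A)_{ii}(P_B)_{jj}\ge\frac{n(\bar vn-R)}{4S}.$$

The inequality uses $K_{ij}(1-K_{ij})\le1/4$, the bound $xy\ge1-(1-x)-(1-y)$ on $[0,1]^2$, and the fact that $I-P_A$ and $I-P_B$ have trace at most $R$.

A convex or concave $L$-Lipschitz function of independent $[0,1]$-valued variables has variance at most $L^2$ [23, Thm. 3.17]. Applied to the shots, this gives $\operatorname{Var}\|Z\|\le1/S$ and the stated variance bound. Since $\|Z\|^2\ge2\|Z\|_F^2/n$, we obtain $(\mathbb E\|Z\|)^2\ge(\bar vn-R-2)/(2S)$.

Choose unit vectors $u,v$ in the two null spaces, depending only on $\Delta_{AB}$, with $u^\top\Delta_{AB}v=\|Z\|$. Since $K\succeq0$, it annihilates $(u,-v)/\sqrt2$. Therefore

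$$\lambda_{\min}(\hat K)\le\tfrac12(u^\top\Delta_{AA}u+v^\top\Delta_{BB}v)-\|Z\|.$$

The first term has mean zero by independence. ∎

For $\bar v$ bounded below and $R=o(n)$, the matrix $\hat K+\rho$ therefore loses positive definiteness at $\rho=\Theta(\sqrt{n/S})$. This is the familiar random-matrix scale, used as a regularization rule in [8]. It is one possible cause of the collapse in [4]. We cannot confirm this, since that study states no shot count and retrains its circuits.

Staying above the threshold at $\rho=n\epsilon$ costs $\Omega(n/\epsilon^2)$ shots. Random sampling needs $n=\Omega(1/\epsilon)$ merely to hit a region of mass $\epsilon$, and the cost is then $\Omega(\epsilon^{-3})$ even at constant rank. Theorem 1 lowers this to $O(\epsilon^{-2}\Lambda^3)$.

The next lemma shows that noise below the regularizer is harmless for any labels.

**Lemma 2.** Let $J(g)=\|\tilde y-\Psi g\|^2+\epsilon\|g\|^2$, $H=\Psi^\top\Psi+\epsilon$ and $\|g\|_H^2=\langle g,Hg\rangle$. Suppose $\|E\|\le\epsilon/2$, and let $\hat g=\Psi^\top\hat\alpha$, so that $\hat f=\hat g(\cdot)$. Then, for every $g$,

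$$\|\hat g-g\|_H^2\le2J(g),\qquad \epsilon^2\|\hat\alpha\|^2\le4J(g).$$

*Proof.* Let $\alpha=(G+\epsilon)^{-1}\tilde y$. The minimizer of $J$ is $g_0=\Psi^\top\alpha$, and $J(g)=J(g_0)+\|g-g_0\|_H^2$. Its residual is $\epsilon\alpha$, so $\epsilon^2\|\alpha\|^2\le J(g_0)$.

The difference $\delta=\alpha-\hat\alpha$ satisfies $(G+\epsilon)\delta=E\hat\alpha$. Hence $\|\delta\|\le\|\hat\alpha\|/2$ and $\|\hat\alpha\|\le2\|\alpha\|$, which proves the second claim. Moreover,

$$\|\hat g-g_0\|_H^2=\delta^\top G(G+\epsilon)\delta\le\|E\hat\alpha\|^2\le\epsilon^2\|\alpha\|^2\le J(g_0).$$

Thus $\|\hat g-g\|_H^2\le2J(g_0)+2(J(g)-J(g_0))=2J(g)$. ∎

### B. Limited Expressivity

No kernel expansion has error below $\mathcal A_0(f)=\min_g\|f-g\|_\nu^2$, and $\mathcal A_\epsilon(f)$ decreases to this floor as $\epsilon\to0$. A richer circuit can lower the floor, and Theorem 1 charges for it through $d_\epsilon$. For the circuits of [4], this charge is small.

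**Proposition 2.** Suppose the input is a scalar $t$ in an interval of length $2a$. Suppose it enters only through rotations $e^{-i\omega_lt\Sigma_l/2}$, with Pauli operators $\Sigma_l$ and $\omega=\sum_l|\omega_l|>0$. Then, for every $\nu$ and every choice of the other gates,

$$d_\epsilon\le e^2a\omega+\tfrac12\ln(1/\epsilon)+2 .$$

*Proof.* Conjugation by a gate preserves the Hilbert–Schmidt norm. For rotation $l$, the generator of this conjugation has norm at most $|\omega_l|$. The Leibniz rule therefore bounds the $R$th derivative of $\psi(t)$ by $\omega^R$.

Take $R=\lceil\max\{e^2a\omega,\frac12\ln(1/\epsilon)\}\rceil$. Taylor expansion at the midpoint places $\psi(t)$ within $(a\omega)^R/R!\le e^{-R}\le\sqrt\epsilon$ of a fixed subspace of dimension at most $R$. The eigenvalues of $C$ beyond the largest $R$ thus sum to at most $\epsilon$, and $d_\epsilon\le R+1$. ∎

The Simple map of [4], with $N$ qubits and $L$ layers, has $a=\pi$ and $\omega=NL$. The Chebyshev map has $t=\arccos x$, $a=\pi/2$ and $\omega$ equal to the sum of the absolute encoding coefficients. For either map with fixed parameters, the protocol evaluates a deterministic black box only $O(\omega\Lambda+\Lambda^2)$ times.

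Exponential concentration [24] remains an obstacle. From $\|g\|_\nu^2\le\|C\|\|g\|^2$ we get $\mathcal A_\epsilon(f)\ge\epsilon\|f\|_\nu^2/(\epsilon+\|C\|)$. Since $\|C\|^2\le\mathbb E\,k(x,x')^2$, exponentially small overlaps require an exponentially small $\epsilon$.

### C. Underfitting

The excess $\mathcal A_\epsilon-\mathcal A_0$ measures the underfitting caused by regularization. Theorem 2 says that an error of order $\epsilon$ is unavoidable in the worst case when shots are scarce. It covers adaptive shot allocation, eigenvalue clipping and low-rank methods alike.

*Proof of Theorem 2.*

**The family.** Put $t=256\epsilon/3$ and $h^2=3t/4=64\epsilon$. The inputs are pairs $(i,z)$ with $0\le i\le d$ and $z=\pm1$. Each input $(0,z)$ has mass $1/4$, and every other input has mass $1/(4d)$. Since $dt<7/32$, there are $\eta_i\in(0,1/8]$ with

$$2\eta_0(1-\eta_0)=t,\qquad 2\eta_i(1-\eta_i)=dt\quad(i\ge1).$$

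In $\mathbb R^{d+2}$, take orthonormal vectors $e_1,\dots,e_d$. Take unit vectors $a_0$ and $a_1=\dots=a_d$ orthogonal to them, with $\langle a_0,a_1\rangle=1/2$. For hidden signs $u\in\{\pm1\}^d$, let $e_0=d^{-1/2}\sum_iu_ie_i$ and

$$|\phi(i,z)\rangle=\sqrt{1-\eta_i}\,a_i+z\sqrt{\eta_i}\,e_i .$$

Squaring the overlaps gives $k((i,z),(j,z'))=N_{ij}+zz'M_{ij}$. Here $N_{ij}$ does not depend on $u,z,z'$, and

$$M_{00}=t,\qquad M_{0i}=tu_i/2,\qquad M_{ij}=dt\,\delta_{ij}\quad(i,j\ge1).$$

After scaling $M$ to unit diagonal, its off-diagonal part has norm $1/2$. Hence $M\succeq\frac12\operatorname{diag}M$.

A target $f(i,z)=zF_i$ is the kernel expansion with coefficients $z(M^{-1}F)_i/2$, and the corresponding observable has squared norm $F^\top M^{-1}F$. If the learner returns coefficients $c_{i,z}$, put $\beta_i=c_{i,+}-c_{i,-}$ and $\zeta=M\beta-F$. The part of the error that is odd in $z$ equals $z\zeta_i$, so

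$$2\,\mathrm{MSE}\ge\zeta_0^2+\frac1d\sum_{i\ge1}\zeta_i^2.\tag{7}$$

**An accurate surrogate reveals the signs.** Take $F=(h,0,\dots,0)$ for every $u$. A Schur complement gives $(M^{-1})_{00}=4/(3t)$, so this target has norm one. Direct substitution gives

$$\zeta_i=dt\beta_i+\tfrac12tu_i\beta_0\quad(i\ge1),\qquad \tfrac34t\beta_0=h+\zeta_0-\frac1{2d}\sum_{i\ge1}u_i\zeta_i .$$

Suppose $\mathrm{MSE}\le\epsilon$. Then the right side of (7) is at most $h^2/32$. By Cauchy–Schwarz, $\frac34t\beta_0\ge h-h\sqrt{5/128}>\frac34h$.

Estimate $u_i$ by $-\operatorname{sign}\beta_i$, breaking ties arbitrarily. A mistake implies $u_i\beta_i\ge0$ and hence $|\zeta_i|\ge h/2$. By (7), at most a fraction $1/8$ of the estimates are wrong. Allowing for failure of the learner, the expected fraction of mistakes is at most $\frac13+\frac23\cdot\frac18=\frac5{12}$.

**Recovering the signs is expensive.** Let $\mathbb P_u$ be the law of the learner's transcript. Let $\overline{\mathrm{TV}}$ be the total variation distance between $\mathbb P_u$ and the law with $u_i$ flipped, averaged over uniform $u$ and $i$. The two-point testing bound in each coordinate (Assouad's argument) shows that the expected fraction of mistakes is at least $(1-\overline{\mathrm{TV}})/2$. Therefore $\overline{\mathrm{TV}}\ge1/6$.

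Flipping $u_i$ affects only shots between $(0,z)$ and $(i,z')$, and changes their mean by $t$. These means lie in $[(5/16)^2,(5/8)^2]$, where $p(1-p)\ge1/12$. The relative entropy between Bernoulli laws with means $p,p'$ is at most $(p-p')^2/(p'(1-p'))$, which here is at most $12t^2$.

With a budget of $B$ shots, the chain rule bounds the relative entropy of the transcripts, averaged over $i$, by $12t^2B/d$. This holds for adaptive queries. Pinsker's and Jensen's inequalities now give

$$\frac1{36}\le\overline{\mathrm{TV}}^{\,2}\le\frac{6t^2B}{d}.$$

Thus $B\ge d/(216t^2)=\Omega(d/\epsilon^2)$.

**Evaluations.** This part is the standard argument. Fix and reveal $u$. Take $F_0=0$ and $F_i=v_i\sqrt{t/2}$ with new hidden signs $v_i$. The target has norm at most one because $M\succeq\frac12\operatorname{diag}M$.

If $\mathrm{MSE}\le\epsilon$, then (7) shows that $\operatorname{sign}(M\beta)_i\ne v_i$ for at most a fraction $4\epsilon/t<1/8$ of the indices. So again $\overline{\mathrm{TV}}\ge1/6$.

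Suppose the learner makes at most $T$ evaluations. Flipping $v_i$ has no effect unless an input $(i,\pm)$ is evaluated, so $\overline{\mathrm{TV}}\le T/d$. For $\sigma_y>0$, each such evaluation contributes relative entropy $t/\sigma_y^2$, so $\overline{\mathrm{TV}}^{\,2}\le tT/(2d\sigma_y^2)$. Hence $T\ge\max\{d/6,\;d\sigma_y^2/(18t)\}$. ∎

### D. Balanced Performance

It remains to show that acquisition finds a small, representative design. The first measurement of a block only proposes a subspace. The second then estimates a quantity that is linear in $G$ and bounds the leverage from above.

**Lemma 3.** For a block, let $\tilde\ell_j$ be the score (4) with $\hat G'$ replaced by $G$. Then $\ell_j\le\tilde\ell_j$. If $\|\hat G-G\|\le\epsilon$, then also $\sum_j\tilde\ell_j\le6D(G)$.

*Proof.* Choose $a=Pe_j$ in (3) for the first claim.

Let $\gamma_i$ be the eigenvalues of $G$ in decreasing order. By Weyl's inequality, $\operatorname{tr}P\le\#\{i:\gamma_i>\epsilon\}\le2D(G)$. The $i$th eigenvalue of $P^\perp GP^\perp$ is at most $3\epsilon$ by the definition of $P$, and at most $\gamma_i$ by interlacing. Since $\min\{3,x\}\le4x/(1+x)$ for $x\ge0$, we get $\epsilon^{-1}\operatorname{tr}(P^\perp GP^\perp)\le4D(G)$. ∎

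We use two inequalities for real symmetric random matrices $X_i$ with $\lambda_{\max}(X_i)\le L$.

- **Bernstein** [25, Thm. 7.7.1]. Suppose the $X_i$ are independent and centered, and $\sum_i\mathbb EX_i^2\preceq V$. For $x\ge\|V\|^{1/2}+L/3$,
$$\Pr\Big(\lambda_{\max}\big(\textstyle\sum_iX_i\big)\ge x\Big)\le\frac{4\operatorname{tr}V}{\|V\|}\exp\Big(\frac{-x^2/2}{\|V\|+Lx/3}\Big).$$
- **Freedman** [26, Thm. 1.2]. Suppose the $X_i$ are martingale differences of dimension $n$, and their conditional second moments sum to a matrix of norm at most $v$. Then some partial sum has $\lambda_{\max}\ge x$ with probability at most $n\exp\big(-\tfrac{x^2/2}{v+Lx/3}\big)$.

*Proof of Theorem 1.* Let $C_t=\sum_jw_j\psi(x_j)\psi(x_j)^\top$ after $t$ rounds, and let $H_t=C_t+\epsilon$. Each of Steps 2–6 excludes an event of probability at most $1/20$.

**Step 1: Facts that hold on every run.** The weights sum to one and have the form $2^i/n$. They never exceed $16/m$, because only weights up to $8/m$ are doubled and $m$ never grows.

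In a merging round, at least $m/2$ points are redundant. At most $m/8$ of them are too heavy, and at most $1+\log_2n\le m/8$ lack a partner. At least $m/8$ points are therefore removed. A doubling round halves $q$.

Every round thus multiplies $q$ by at most $7/8$, and every round starts with $q>1$. There are at most $1+8\ln n\le n$ rounds, and

$$\sum_{\text{rounds}}q^{-1/4}\le\sum_{i\ge0}(7/8)^{i/4}<31.\tag{8}$$

A block has at most $2bq^{1/4}$ points, so its total weight is at most $32q^{-3/4}$. The squared block weights sum to at most this same number. The two measurements in a round therefore cost at most

$$32\,s_b\,q^{-1/4}+n^2\tag{9}$$

shots, where $n^2$ accounts for rounding up.

Finally, the coins are fair. For any integrable $F$, the sum $\sum_jw_jF(x_j)$ is a martingale over the rounds with mean $\mathbb E_\nu F$.

**Step 2: Measurements.** We call the measurements *accurate* if:

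- $\|\hat G-G\|\le\epsilon$ in every block;
- $|\hat\ell_j-\tilde\ell_j|\le\kappa_q/2$ for every score;
- $\|\hat G-G\|\le\epsilon/2$ in the final fit.

Given the past, each requirement fails with probability at most $2e^{-4\Lambda}$ by Lemma 1. For the norm bounds, the term $36b$ in $s_b$ absorbs the size of the net. For a score, condition on $P$, take $u=P^\perp e_j$, and use $s_b\sqrt q\,(\epsilon\kappa_q/2)^2\ge4\Lambda$. There are at most $2n^2+1$ requirements, so the total failure probability is below $1/20$.

**Step 3: The initial sample.** We claim that $H_0\succeq\frac12(C+\epsilon)$. This is automatic if $\|C\|\le\epsilon$.

Otherwise, let $\Gamma=C(C+\epsilon)^{-1}$, so that $1/2\le\|\Gamma\|\le1$. Let $\xi_i=(C+\epsilon)^{-1/2}\psi(x_i)$ and $X_i=(\Gamma-\xi_i\xi_i^\top)/n$. Since $\|\xi_i\|^2\le1/\epsilon$, Bernstein's inequality applies with $L=1/n$, $V=\Gamma/(n\epsilon)$ and $x=1/2$. The claim fails with probability at most $(8/\epsilon)e^{-n\epsilon/10}\le1/20$.

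**Step 4: Merging.** Condition on the initial sample. Consider a round with accurate measurements that starts with

$$\tfrac12H_0\preceq H_t\preceq\tfrac32H_0.\tag{10}$$

Put $v_j=\sqrt{w_j}\,H_0^{-1/2}\psi(x_j)$. Then $\sum_jv_jv_j^\top\preceq\frac32I$. Every block satisfies $\Psi^\top\Psi+\epsilon\preceq H_t\preceq\frac32H_0$. For a redundant point, (3) and Lemma 3 therefore give

$$\|v_j\|^2\le\tfrac32\ell_j\le\tfrac32\tilde\ell_j\le\tfrac94\kappa_q .$$

The coin for a pair $(i,j)$ changes $H_0^{-1/2}H_tH_0^{-1/2}$ by $X=\pm(v_iv_i^\top-v_jv_j^\top)$. This increment is centered and satisfies

$$\|X\|\le\tfrac94\kappa,\qquad X^2\preceq\tfrac92\kappa_q(v_iv_i^\top+v_jv_j^\top).$$

The second moments in the round thus sum to at most $\frac{27}4\kappa_qI$.

Stop the martingale before the coins of the first round in which accuracy or (10) fails. Its increments act on a fixed space of dimension at most $n$. By (8), their second moments sum to at most $\frac{27}4\cdot31\kappa I$. Freedman's inequality for both signs shows that its norm reaches $1/2$ with probability at most

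$$2n\exp\Big(-\frac{1/8}{210\kappa}\Big)=2ne^{-\Lambda}=\frac1{20}.$$

If all measurements are accurate, a first violation of (10) forces this event. Outside the excluded events, (10) therefore holds throughout. Together with Step 3, this shows that the final design satisfies

$$H\succeq\tfrac14(C+\epsilon).\tag{11}$$

**Step 5: Size and cost.** By concavity, $D(C_t)$ is a nonnegative supermartingale with $\mathbb E D(C_0)\le d_\epsilon$. The maximal inequality gives $\max_tD(C_t)\le20d_\epsilon$, except with probability at most $1/20$.

Every block has $D(G)=D(\Psi^\top\Psi)\le D(C_t)$, and a point that is not redundant has $\tilde\ell_j>\kappa_q/2$. There are at most $2q^{3/4}$ blocks. By Lemma 3, the number of points that are not redundant is at most

$$2q^{3/4}\cdot\frac{12\cdot20\,d_\epsilon}{\kappa_q}=\frac{480\,d_\epsilon}{\kappa b}\,m .$$

Doubling can therefore occur only when $b<960d_\epsilon/\kappa$. Since $d_\epsilon\ge1/2$, we have $b\le1920d_\epsilon/\kappa$ throughout, which proves the first claim.

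It follows that $s_b=O((d_\epsilon\Lambda+\Lambda^3)/\epsilon^2)$ in every round. Sum (9) using (8), and add the final measurement. The rounding terms contribute $O(\Lambda n^2)=O(\Lambda^3/\epsilon^2)$. This proves the second claim.

**Step 6: Error.** Let $g$ attain the minimum in (2). Acquisition uses no labels, so the martingale property in Step 1 gives $\mathbb EJ(g)\le\mathcal A_\epsilon(f)+\sigma_y^2/r$. By Markov's inequality, $J(g)$ is at most twenty times this bound, except with probability at most $1/20$.

By (11) and Lemma 2,

$$\|\hat g-g\|_\nu^2=\langle\hat g-g,C(\hat g-g)\rangle\le4\|\hat g-g\|_H^2\le8J(g).$$

Hence

$$\mathrm{MSE}(\hat f)\le2\|f-g\|_\nu^2+16J(g)\le322\big(\mathcal A_\epsilon(f)+\sigma_y^2/r\big).$$

The five excluded events have total probability at most $1/4$. ∎

On the same event, the trained model can also be used with finitely many shots.

**Predictions.** The coefficients $c_j=\sqrt{w_j}\,\hat\alpha_j$ satisfy $\|c\|_1^2\le\|\hat\alpha\|^2\le4J(g)/\epsilon^2$. We use importance sampling, as in [13]: draw $j$ with probability $|c_j|/\|c\|_1$, take one shot on $(x_j,x)$, and multiply it by $\|c\|_1\operatorname{sign}c_j$. The average of $\lceil\epsilon^{-2}\rceil$ repetitions is unbiased for $\hat f(x)$ and has variance at most $4J(g)$. The error bound, averaged over these shots, thus holds with $402$ in place of $322$.

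**Error bars.** Estimated posterior variances can be negative [9], but a shifted estimate avoids this. Estimate $k_x$ with $\lceil s_bw_j\rceil$ shots on each pair $(x_j,x)$. Then $\mathbb E\|\hat k_x-k_x\|^2\le m/(4s_b)\le\epsilon^2/144$, so $\|\hat k_x-k_x\|\le\epsilon$ with probability above $0.99$. In that case,

$$\hat\sigma^2(x):=1+2\epsilon-\hat k_x^\top(\hat G+2\epsilon)^{-1}\hat k_x\quad\text{satisfies}\quad\sigma^2(x)\le\hat\sigma^2(x)\le3\sigma^2(x)+4\epsilon .$$

To see this, note that $\sigma^2(x)$ is the minimum over $a$ of $Q(a)=\|\psi(x)-\Psi^\top a\|^2+\epsilon\|a\|^2$. Likewise, $\hat\sigma^2(x)$ is the minimum of

$$Q(a)+2\epsilon+\epsilon\|a\|^2+a^\top Ea-2a^\top(\hat k_x-k_x).$$

The last two terms have combined magnitude at most $\epsilon\|a\|^2+2\epsilon$. The expression therefore lies between $Q(a)$ and $3Q(a)+4\epsilon$.

## VI. Conclusion

We have shown that active learning with a fixed quantum fidelity kernel does not need regularization to be tuned against overfitting. When training points are selected by measured variance and shots are assigned by weight, lowering the regularization can only improve the error bound. It raises the cost in evaluations and shots, and both costs are optimal in the worst case up to logarithmic factors.

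The constants in our protocol are large, so it establishes scaling laws and makes no claim of practical savings at the sizes studied in [4]. The analysis assumes unbiased shots and does not include the training of circuit parameters. The lower bound concerns black-box overlap tests and kernel expansions, so it leaves room for coherent estimation and for methods that exploit a known circuit. Closing the logarithmic gap in (6) and extending the guarantee to trained kernels remain open.
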